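\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathcal D}
\newcommand{\be}{{\bf e}}

\begin{document}

\title[Dedekind symbols from a single elliptic curve]
{The elliptic Apostol-Dedekind sums of a single elliptic curve generate
odd and even Dedekind symbols of all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fukuhara showed that his elliptic Apostol-Dedekind sum, taken on sufficiently
many elliptic curves, generates the odd Dedekind symbols of a given weight
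with Laurent polynomial reciprocity laws. We place this sum in a family of sums
over the torsion points of one elliptic curve, and prove that a fixed curve
yields explicit bases of the odd and the even symbols in all weights. Apart from
two elementary symbols in each weight, it suffices that $j/24$ is not an
algebraic integer, and the number $24$ is best possible. Every elliptic curve
is $4$-isogenous to one which yields all the symbols, and only finitely many
curves in an isogeny class fail to yield them. The main step is to prove that
$j/24$ is an algebraic integer at every zero of every cuspidal Hecke eigenform
of level one. As an application we extend congruences of Hatada to all powers
of $24$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sect1}

Let $D$ be a complex function of coprime integers $p>0$ and $q$. It is a
\emph{Dedekind symbol} if $D(p,q+p)=D(p,q)$, and it is called even or odd
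according to its parity in $q$. Its \emph{reciprocity function}
$$D(p,q)-D(q,-p)\qquad(p,q>0)$$
vanishes identically only when $D$ is constant. We identify symbols which
differ by a constant.

Throughout, $w$ is a positive even integer and $k:=w+2$. We use the following
notation:
\begin{align*}
M_k,\ S_k&:=\text{the modular forms and cusp forms of weight $k$ on $SL_2(\ZZ)$},\\
d&:=\dim S_k,\\
f_1,\dots,f_d&:=\text{the normalized Hecke eigenforms in $S_k$},\\
f_0(\tau)=E_k(\tau)&:=\textstyle\sum_{0\ne\gamma\in\ZZ\tau+\ZZ}\gamma^{-k},\\
Q,\ R&:=\text{the elements of $M_4$, $M_6$ with constant term $1$}.
\end{align*}
As usual $\Delta=(Q^3-R^2)/1728$, $j=Q^3/\Delta$, $\be(z)=\exp(2\pi iz)$, and
$\HH$ is the upper half plane. We write $k=4\alpha+6\epsilon$ with
$\epsilon\in\{0,1\}$, so that $d=[\alpha/3]\le k/12$.

A cusp form $f\in S_k$ gives the Dedekind symbols
$$D_f(p,q):=\int_{q/p}^{i\infty}f(z)(pz-q)^w\,dz,\qquad
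D_f^\pm(p,q):=\tfrac12\{D_f(p,q)\pm D_f(p,-q)\}.$$
To $f_0$ we attach the two elementary symbols
$$D_{f_0}^+(p,q):=p^w,\qquad
D_{f_0}^-(p,q):=p^w\sum_{\mu=1}^{p-1}\frac{\mu}{p}\bar B_{w+1}\Big(\frac{\mu q}{p}\Big),$$
where $\bar B_{w+1}$ is the periodic Bernoulli function. The second one is
$p^w$ times the Apostol-Dedekind sum, and its reciprocity function is a Laurent
polynomial.

Let $\DD_w^+$ be the space of even symbols whose reciprocity function is a
homogeneous polynomial of degree $w$, even in each variable. Let $\DD_w^-$ be
spanned by $D_{f_0}^-$ and the odd symbols whose reciprocity function is a
homogeneous polynomial of degree $w$, odd in each variable. Then
$\DD_w:=\DD_w^+\oplus\DD_w^-$ is the space of \emph{Dedekind symbols with
Laurent polynomial reciprocity laws} of weight $w$. By the Eichler-Shimura
isomorphism, $D_{f_0}^\pm,\dots,D_{f_d}^\pm$ is a basis of $\DD_w^\pm$
(see \cite{FU1,KZ}).

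Fukuhara \cite{FU2} introduced an elliptic Apostol-Dedekind sum
$D_w^-(p,q;\tau)$, a finite sum over the $p$-torsion points of
$\CC/(\ZZ\tau+\ZZ)$. His main theorem \cite[Theorem 1.2]{FU2} asserts the
existence of $\tau_0,\dots,\tau_d\in\HH$ for which the sums
$D_w^-(p,q;\tau_\nu)$ form a basis of $\DD_w^-$. The number of elliptic curves
used thus grows with $w$. He later gave generating functions for even symbols
\cite{FU3}. On the side of reciprocity functions, both parities occur in
Zagier's identity \cite{ZA}, where $\tau$ is again a variable.

We show that one elliptic curve serves for both parities and all weights at
once, and we give a sharp arithmetic condition which guarantees this. Put
$L=\ZZ\tau+\ZZ$ and $\langle z,z'\rangle=\Im(z\bar z')/\Im\tau$. For $a,b\ge3$
the series of Eisenstein and Kronecker are
$$E_a(z;\tau):=\sum_{\gamma\in L,\ \gamma\ne-z}\frac1{(\gamma+z)^a},\qquad
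C_b(z;\tau):=\sum_{\gamma\in L,\ \gamma\ne0}
\frac{\be(\langle\gamma,z\rangle)}{\gamma^b}.$$
Up to a constant, $C_b$ is the elliptic Bernoulli function of \cite{MA,FU2}. We
also use $C_0:=-1$ and
$C_1(z;\tau):=\zeta(z;\tau)-E_2(\tau)z+2\pi i\,\Im z/\Im\tau$, with $C_1:=0$ on
$L$. Here $\zeta(z;\tau)$ is the Weierstrass zeta function and
$E_2(\tau)=\zeta(z+1;\tau)-\zeta(z;\tau)$. The function $C_2$ will not be
needed.

\begin{defn}\label{defn1.1}
For $b=0,1$ and for $3\le b\le k-3$ we put
$$D_{w,b}(p,q;\tau):=\frac{p^{b-2}}{(2\pi i)^2}\sum_{\lambda,\mu=0}^{p-1}
E_{k-b}\Big(\frac{\lambda+\mu\tau}{p};\tau\Big)\,
C_b\Big(\frac{q(\lambda+\mu\tau)}{p};\tau\Big).$$
The $2d+2$ sums with $b=0,1$ or $3\le b\le2d+2$ are called the basic sums. We
call $\tau$, or the curve $\CC/L$, universal if the basic sums form a basis of
$\DD_w$ for every $w$.
\end{defn}

Since $\zeta^{(w)}(z;\tau)=w!\,E_{w+1}(z;\tau)$, the sum $D_{w,1}$ is
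Fukuhara's $D_w^-$.

\begin{thm}\label{thm1.1}
Let $\tau\in\HH$.
\begin{enumerate}
\item $D_{w,b}(p,q;\tau)$ lies in $\DD_w^+$ for even $b$ and in $\DD_w^-$ for
odd $b$.
\item The span of these sums has the basis
$\{D_{f_\nu}^+,D_{f_\nu}^-\mid 0\le\nu\le d,\ f_\nu(\tau)\ne0\}$, and it is
already spanned by the basic sums.
\end{enumerate}
\end{thm}

So some curves are not universal, and a universal curve must avoid the zeros of
infinitely many eigenforms. The next two theorems are our main results.

\begin{thm}\label{thm1.2}
Suppose that $j(\tau)/24$ is not an algebraic integer.
\begin{enumerate}
\item For every $w$, the sums $D_{w,b}(p,q;\tau)$ $(3\le b\le2d+2)$ and the two
elementary symbols $D_{f_0}^\pm$ form a basis of $\DD_w$.
\item If $j(\tau)$ is not in the real interval $[0,1728]$, then $\tau$ is
universal. The same is true if $j(\tau)/24$ is not integral over
$\ZZ_{(\ell)}$ for $\ell=2$ or for $\ell=3$.
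\end{enumerate}
Both assertions become false if $24$ is replaced by a positive integer which
does not divide $24$.
\end{thm}

For example, $\tau=\sqrt{-2}$, with $j=8000$, is universal. So is every
elliptic curve over a number field with ordinary or multiplicative reduction at
some prime above $2$ or $3$. Without any hypothesis we have the following.

\begin{thm}\label{thm1.3}
\begin{enumerate}
\item For every $\tau\in\HH$, at least one of $4\tau$ and $\tau/4$ is
universal.
\item In each isogeny class of complex elliptic curves, all but finitely many
isomorphism classes are universal.
\end{enumerate}
\end{thm}

We do not know whether the degree $4$ in (1) can be lowered to $2$ or $3$.

Theorem \ref{thm1.1} is a rather direct consequence of known facts on periods.
The substance of the paper lies in the next theorem, from which Theorem
\ref{thm1.2} and Theorem \ref{thm1.3}\,(1) will be derived.

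\begin{thm}\label{thm1.4}
Write a normalized Hecke eigenform $f\in S_k$ as
$$f=\sum_{n=1}^dc_n\,Q^{\alpha-3n}R^\epsilon\Delta^n .$$
Then every $c_n/24^{n-1}$ is an algebraic integer. In particular, $j(\tau)/24$
is an algebraic integer whenever $f(\tau)=0$.
\end{thm}

The closest earlier results known to us are the congruences of Hatada \cite{HA}
modulo $8$ and $3$, those of Rustom \cite{RU} modulo $128$, and the weight
bounds of Kiming, Rustom and Wiese \cite{KRW} for eigenforms modulo prime
powers. What is needed here is a divisibility of $c_n$ whose exponent grows
linearly in $n$, uniformly in the weight.

\section{A proof of Theorem \ref{thm1.1}}\label{sect2}

For $f\in S_k$ put $r_n(f):=\int_0^{i\infty}f(z)z^n\,dz$. The following lemma
is due to Lam \cite[Theorem 1.1]{LAM} and Wang \cite[Theorem 1.1]{WA}. For
completeness we include the proof by sign changes, following \cite{WA}.

\begin{lem}\label{lem2.1}
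If $0\le n_1<\dots<n_d<w/2$, then $r_{n_1},\dots,r_{n_d}$ are linearly
independent on $S_k$.
\end{lem}

\begin{proof}
Otherwise they all vanish on some $f\ne0$ with real Fourier coefficients. Put
$F(y)=f(ie^y)e^{ky/2}$. By modularity,
$$r_n(f)=i^{n+1}\int_0^\infty F(y)\psi_n(y)\,dy,\qquad
\psi_n(y):=e^{(n-w/2)y}+(-1)^{k/2}e^{(w/2-n)y}.$$
On the imaginary axis above $i$, the functions $Q,R,\Delta$ are positive and
$j$ is strictly increasing. Since $f/(Q^{\alpha-3d}R^\epsilon\Delta^d)$ is a
polynomial in $j$ of degree less than $d$, the function $F$ has $m\le d-1$ sign
changes on $(0,\infty)$.

Choose a nonzero real combination $\psi$ of $\psi_{n_1},\dots,\psi_{n_{m+1}}$
vanishing at these points. It involves at most $2m+2$ exponentials, so it has
at most $2m+1$ real zeros with multiplicity. As it is even or odd, its positive
zeros are simple and are just the prescribed ones. Hence $F\psi$ has constant
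sign on $(0,\infty)$, although its integral is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Let $a,b\ge3$ and $a+b=k$. Inserting the absolutely convergent series for $E_a$
and $C_b$, we get
\begin{equation}\label{eqn2.1}
D_{w,b}(p,q;\tau)=\frac{p^w}{(2\pi i)^2}\sum_{n\in\ZZ}
\Omega_n(\tau)\,\be\Big(\frac{nq}p\Big),\qquad
\Omega_n(\tau):=\sum_{\substack{\gamma,\gamma'\in L\setminus\{0\}\\
\langle\gamma,\gamma'\rangle=n}}\frac1{\gamma^b\gamma'^a}.
\end{equation}
(Grouping by the determinant is also used for the double Eisenstein series of
\cite{DO}.) Clearly $\Omega_{-n}=(-1)^b\Omega_n$. In $\Omega_0$ both $\gamma$
and $\gamma'$ are multiples of one primitive vector, so $\Omega_0$ is a
constant multiple of $f_0$, and it is zero for odd $b$. For $n>0$ the pairs in
$\Omega_n$ are the oriented bases of the sublattices of index $n$. Hence
$\Omega_n=n^{1-k}T_n\Omega_1$, where $T_n$ is the Hecke operator.

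The series $\Omega_1$ is Cohen's kernel. It lies in $S_k$, and the Petersson
product $(f,\Omega_1)$ equals $r_{b-1}(f)$ times a nonzero constant depending
only on $k$ and $b$ \cite[\S1.2]{KZ}. On the other hand, for
$f=\sum a_f(n)\be(n\tau)\in S_k$, termwise integration gives
$$D_f(p,q)=\frac{w!\,p^w}{(-2\pi i)^{w+1}}\sum_{n\ge1}
\frac{a_f(n)}{n^{k-1}}\,\be\Big(\frac{nq}p\Big).$$
Put $\phi_\nu^\pm:=f_\nu(\tau)D_{f_\nu}^\pm$. We expand $\Omega_1$ in
eigenforms and note that $i^{-b}r_{b-1}(f_\nu)$ is real. Then \eqref{eqn2.1}
becomes
\begin{equation}\label{eqn2.2}
D_{w,b}=A_b\,\phi_0^++A'_b\sum_{\nu=1}^d
\frac{r_{b-1}(f_\nu)}{(f_\nu,f_\nu)}\,\phi_\nu^\pm,\qquad\pm=(-1)^b,
\end{equation}
where $A'_b\ne0$, and $A_b=0$ for odd $b$. For the two remaining sums we have
\begin{equation}\label{eqn2.3}
D_{w,0}=\frac{\phi_0^+}{4\pi^2},\qquad
D_{w,1}=\sum_{\nu=0}^dA''_\nu\,\phi_\nu^-\quad\text{with all }A''_\nu\ne0.
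\end{equation}
The first formula is immediate. The second is \cite[Theorem 1.1 and
(6.4)]{FU2}, because an odd symbol is determined by its reciprocity function.

This proves (1), and shows that every sum is a combination of the
$\phi_\nu^\pm$. For the basic sums of either parity, the matrix of coefficients
is square and block triangular. It is invertible by Lemma \ref{lem2.1}, since
$2d+1<w/2$ when $d\ge1$. So the basic sums span the same space as the
$\phi_\nu^\pm$, which proves (2).
\end{proof}

\begin{rem}
Let the Hecke operators act on $\DD_w^-$ through $M_k\cong\DD_w^-$. The $f_\nu$
have distinct systems of eigenvalues. By \eqref{eqn2.3}, at a universal $\tau$
Fukuhara's single sum $D_w^-(p,q;\tau)$ therefore generates $\DD_w^-$ as a
Hecke module, for every $w$.
\end{rem}

\section{Modular forms and isogenies at the primes $2$ and $3$}\label{sect3}

In this section and the next, $\ell$ is $2$ or $3$, and $|\cdot|$ is an
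arbitrary extension to $\CC$ of the $\ell$-adic absolute value of $\QQ$. Put
$\rho=8$ for $\ell=2$ and $\rho=3$ for $\ell=3$, so that
$$|24|=\rho^{-1},\qquad|1728|=\rho^{-\ell}.$$
We regard modular forms as formal power series in $x=\be(\tau)$. Define
$$U\sum g_nx^n:=\sum g_{\ell n}x^n,\qquad V\sum g_nx^n:=\sum g_nx^{\ell n},$$
so that $T_\ell=U+\ell^{k-1}V$ on $M_k$. The norms introduced below are
explicit versions of those on overconvergent modular forms \cite{KA1}, but we
need no results from that theory.

\begin{lem}\label{lem3.1}
There are series $\omega\in1+\rho x\ZZ[[x]]$, $u\in x+x^2\ZZ[[x]]$ and
$s\in x+x^{\ell+1}\ZZ[[x^\ell]]$ with the following properties.
\begin{enumerate}
\item $Vu=s^\ell$, and $u/s$ and $\omega/V\omega$ lie in
$1+\rho s\ZZ[[\rho s]]$.
\item $Q/\omega^2$, $R/\omega^3$ and $\Delta/(u\omega^6)$ lie in
$1+\rho^\ell u\ZZ[\rho^\ell u]$.
\item $\ell^2(VQ)/\omega^2$ and $\ell^3(VR)/\omega^3$ lie in
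$\ZZ[\rho^\ell u]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta$ be Dedekind's function. For $\ell=2$ take
$$\omega=1+24\sum_{n\ge1}\frac{nx^n}{1+x^n},\qquad
u=\frac{\eta(2\tau)^{16}}{\eta(\tau)^8\,\omega^2},\qquad
s=\frac{\eta(4\tau)^8}{\eta(2\tau)^4\,V\omega}.$$
For $\ell=3$ put $\theta=\sum_{m,n\in\ZZ}x^{m^2+mn+n^2}$ and take
$$\omega=\theta^2,\qquad u=\frac{\eta(3\tau)^9}{\eta(\tau)^3\,\theta^3},\qquad
s=\frac{\eta(9\tau)^3}{\eta(3\tau)\,V\theta}.$$
Then $Vu=s^\ell$, and the other assertions are read off from the following
classical identities (compare \cite{BBG}):
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
&\ell=2&\ell=3\\ \hline
\omega/V\omega&1+24s&(1+6s)^2\\
u/s&(1+8s)/(1+24s)^2&(1+3s+9s^2)/(1+6s)^3\\
Q/\omega^2&1+192u&1+216u\\
R/\omega^3&1-576u&1-540u-5832u^2\\
\Delta/(u\omega^6)&(1-64u)^2&(1-27u)^3\\
(VQ)/\omega^2&1-48u&1-24u\\
(VR)/\omega^3&1-72u&1-36u+216u^2
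\end{array}$$
The row for $\Delta$ follows from the two above it. The others amount to
identities of weight at most $6$ on $\Gamma_0(\ell)$, at most $4$ on
$\Gamma_0(4)$, or at most $3$ (with character) on $\Gamma_0(9)$. They are
verified by comparing coefficients up to $x^3$.
\end{proof}

Fix the weight $k$ and put $t=1/j$. Every $g\in\CC[[x]]$ can be expanded
uniquely in each of the three forms
$$Q^\alpha R^\epsilon\sum_{n\ge0}g_nt^n,\qquad
\omega^{k/2}\sum_{n\ge0}g_nu^n,\qquad (V\omega)^{k/2}\sum_{n\ge0}g_ns^n .$$
We call the respective $g_n$ the $t$-, $u$- and $s$-coefficients of $g$. The
$t$-coefficients of a form in $M_k$ vanish for $n>d$.

By Lemma \ref{lem3.1}, the passage from $t$- to $u$-coefficients is given by a
unipotent triangular matrix whose entries at distance $e$ from the diagonal lie
in $\rho^{\ell e}\ZZ$. For the passage from $u$- to $s$-coefficients they lie
in $\rho^e\ZZ$. The inverse matrices have the same shapes. Hence, for each $N$,
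\begin{equation}\label{eqn3.1}
\max_{n\le N}|g_n|r^n\ \text{ is the same for }
\begin{cases}t,\ u\text{ and }s&\text{if }r=\rho,\\
t\text{ and }u&\text{if }r=\rho^\ell.\end{cases}
\end{equation}
We put $\|g\|_r:=\sup_n|g_n|r^n$, computed in any expansion allowed by
\eqref{eqn3.1}, and we abbreviate $\|g\|:=\|g\|_{\rho^\ell}$.

For a series in two variables $x,y$ we choose an expansion in each variable and
put $\|g\|_{r,r'}:=\sup|g_{m,n}|r^mr'^n$. Applying \eqref{eqn3.1} to one
variable at a time, we see that the maximum of $|g_{m,n}|r^mr'^n$ over any
rectangle $m\le M$, $n\le N$ is independent of the allowed choices.

\begin{lem}\label{lem3.2}
\begin{enumerate}
\item If $g$ has $s$-coefficients $g_n$, then $Ug$ has $u$-coefficients
$g_{\ell n}$. In particular $\|Ug\|\le\|g\|_\rho$.
\item For $h\in M_k$, the norm $\|h\|$ is the largest absolute value of a
coefficient of $h$ as a polynomial in $Q$ and $R$.
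\item For $h\in M_k$ we have $\|\ell^{k-1}Vh\|\le\ell^{1-k/2}\|h\|$.
\end{enumerate}
\end{lem}

\begin{proof}
All exponents of $x$ in $(V\omega)^{k/2}s^n$ are congruent to $n$ modulo
$\ell$, and $(V\omega)^{k/2}s^{\ell n}=V(\omega^{k/2}u^n)$. This gives (1). The
forms
$$Q^\alpha R^\epsilon(1728t)^n=Q^{\alpha-3n}R^\epsilon(Q^3-R^2)^n
\qquad(0\le n\le d)$$
span the same $\ZZ$-module as the monomials in $Q,R$ of weight $k$. This gives
(2). By Lemma \ref{lem3.1}\,(3), such a monomial $h$ has
$\|Vh\|\le\ell^{k/2}$, and (3) follows.
\end{proof}

We also view modular forms as homogeneous functions of lattices
$L\subset\CC$, normalized by
$$\wp(z;L)=\frac1{z^2}+\frac{Q(L)}{240}z^2-\frac{R(L)}{6048}z^4+\cdots.$$
The Hecke operators are then given by a formula in which the weight does not
appear:
\begin{equation}\label{eqn3.2}
(T_nh)(L)=\frac1n\sum_{L'\supset L,\ [L':L]=n}h(L').
\end{equation}
Call $L$ \emph{generic} if $|Q(L)|=|R(L)|=|Q(L)^3-R(L)^2|=1$. Every pair of
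numbers with these properties comes from a lattice, and the residue field of
$|\cdot|$ is infinite. So Lemma \ref{lem3.2}\,(2) gives
\begin{equation}\label{eqn3.3}
\|h\|=\max_{L\text{ generic}}|h(L)|\qquad(h\in M_k).
\end{equation}

\begin{lem}\label{lem3.3}
Let $L$ be generic and let $m$ be prime to $\ell$. There is a number $Q_*$ with
$|Q_*|\le|Q(L)|$ such that
$$|Q(L')-Q_*|\le\rho^{-1/3}|Q(L)|,\qquad|R(L')-R(L)|\le\rho^{-1/2}|R(L)|$$
for every lattice $L'\supset L$ of index $n\equiv m\pmod\ell$.
\end{lem}

\begin{proof}
Since $|j(L)|=|1728|\le1$, the curve $\CC/L$ has an equation
$$Y^2+a_1XY+a_3Y=X^3+a_2X^2+a_4X+a_6$$
with all $|a_\nu|\le1$ and unit discriminant. (Use the normal form of Deuring
for $\ell=2$ and that of Legendre for $\ell=3$; see \cite[VII.5 and Appendix
A]{SI}.) The assertion is invariant under scaling, so we replace $L$ by the
period lattice of this equation. Then
$$|Q(L)|=|12|,\qquad|R(L)|=|12|^{3/2}.$$
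Put $b_2=a_1^2+4a_2$ and $b_4=2a_4+a_1a_3$. From $Q(L)=b_2^2-24b_4$ we get
$|b_2|\le|12|^{1/2}$. Moreover $\wp=X+b_2/12$, and
$$\wp'=2Y+a_1X+a_3,\quad\wp''=6X^2+b_2X+b_4,\quad
\wp^{(4)}=12\wp'^2+(12X+b_2)\wp''.$$

Let $P$ run over the nonzero elements of $L'/L$. Their orders are prime to
$\ell$, so $|X(P)|,|Y(P)|\le1$. Comparing coefficients in
$\wp(z;L')=\wp(z)+\sum_P\{\wp(z+P)-\wp(P)\}$, we obtain V\'elu's formulas
\cite{VE} in the form
$$Q(L')-Q(L)=120\sum_P\wp''(P),\qquad R(L')-R(L)=-252\sum_P\wp^{(4)}(P).$$

Let $\ell=2$. Then $|b_2|\le2^{-1}$, whence $|a_1|,|b_4|\le2^{-1/2}$. It
follows that $|\wp''(P)|\le2^{-1/2}$ and $|\wp^{(4)}(P)|\le2^{-3/2}$. The
points $P$ and $-P$ are distinct and contribute equally. Hence
$$|Q(L')-Q(L)|\le2^{-9/2},\qquad|R(L')-R(L)|\le2^{-9/2}.$$
As $|Q(L)|=2^{-2}$ and $|R(L)|=2^{-3}$, we may take $Q_*=Q(L)$.

Let $\ell=3$. Then $|b_2|\le3^{-1/2}$, whence $|\wp''(P)-b_4|\le3^{-1/2}$ and
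$|\wp^{(4)}(P)|\le3^{-1/2}$. With $Q_*=Q(L)+120(m-1)b_4$ we get
$$|Q(L')-Q_*|\le3^{-3/2},\qquad|R(L')-R(L)|\le3^{-5/2}.$$
This suffices, as $|Q(L)|=3^{-1}$ and $|R(L)|=3^{-3/2}$.
\end{proof}

\section{A proof of Theorem \ref{thm1.4}}\label{sect4}

For $h\in S_k$ we define a series $K_h$ and cusp forms $\Theta_mh\in S_k$ by
\begin{equation}\label{eqn4.1}
K_h(x,y):=\sum_{n\ge1}x^n\,(T_nh)(y)
=(V\omega)(x)^{k/2}\sum_{m\ge1}s(x)^m\,(\Theta_mh)(y).
\end{equation}
Thus $\|K_h\|_{\rho,\rho^\ell}=\sup_m\rho^m\|\Theta_mh\|$. For a normalized
eigenform $f$ we have $K_f=f(x)f(y)$. By linearity, every $K_h$ is a symmetric
element of $S_k\otimes S_k$, and $T_\ell$ has the same effect on it in either
variable.

Theorem \ref{thm1.4} rests on the following estimate. It is stated for all cusp
forms so that it can be proved by induction on the weight.

\begin{prop}\label{prop4.1}
For all $k$ and all $h\in S_k$ we have
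$\|K_h\|_{\rho,\rho^\ell}\le\rho\|h\|$. Equivalently,
\begin{equation}\label{eqn4.2}
\|\Theta_mh\|\le\rho^{1-m}\|h\|\qquad(m\ge1).
\end{equation}
\end{prop}

We first show that only small indices prime to $\ell$ matter.

\begin{lem}\label{lem4.2}
For $0\ne h\in S_k$, the supremum of $\rho^m\|\Theta_mh\|$ is attained at some
$m$ with $m\le d$ and $\ell\nmid m$.
\end{lem}

\begin{proof}
Write $K=K_h$ and $N=\|K\|_{\rho,\rho^\ell}>0$. Let $c_{m,n}$
$(1\le m,n\le d)$ be the $(t,t)$-coefficients of $K$, and let $\kappa_{m,n}$ be
its $(s,u)$-coefficients. Call a coefficient with indices $m,n$ \emph{maximal}
if its absolute value times $\rho^{m+\ell n}$ equals $N$. Let $m_0$ be the
least first index, and $n_0$ the least second index, of a maximal coefficient.
By the invariance of maxima over rectangles, $m_0$ and $n_0$ are the same for
$(c_{m,n})$ and for $(\kappa_{m,n})$. In particular $1\le m_0\le d$, and it
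remains to prove that $\ell\nmid m_0$.

Since $c_{m,n}=c_{n,m}$, a maximal $c_{m,n}$ satisfies $n+\ell m\le m+\ell n$,
that is, $m\le n$. Therefore
\begin{equation}\label{eqn4.3}
m_0\le n_0.
\end{equation}
As $T_\ell$ acts equally in the two variables,
$(U_x-U_y)K=\ell^{k-1}(V_y-V_x)K$. Applying Lemma \ref{lem3.2}\,(3) to each
term of the $(t,t)$-expansion, we find
\begin{equation}\label{eqn4.4}
\|(U_x-U_y)K\|_{\rho^\ell,\rho^\ell}
\le\ell^{1-k/2}\|K\|_{\rho^\ell,\rho^\ell}
\le\ell^{1-k/2}\rho^{(\ell-1)d}N<N,
\end{equation}
because $\rho^{\ell-1}\le\ell^3$ and $k\ge12d$. By Lemma \ref{lem3.2}\,(1) and
symmetry, the $(u,u)$-coefficients of $(U_x-U_y)K$ are
$\kappa_{\ell m,n}-\kappa_{\ell n,m}$.

Suppose that $m_0=\ell a$, and choose $n$ such that $\kappa_{\ell a,n}$ is
maximal. By \eqref{eqn4.4},
$$|\kappa_{\ell a,n}-\kappa_{\ell n,a}|\,\rho^{\ell a+\ell n}<N,$$
so $\kappa_{\ell n,a}$ is maximal too. Then $n_0\le a<m_0$, contrary to
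\eqref{eqn4.3}.
\end{proof}

For the remaining indices we approximate $h$ by a sum of forms of lower
weights. The use of such mixed sums is in the spirit of Katz's divided
congruences \cite{KA2}.

\begin{proof}[Proof of Proposition \ref{prop4.1}]
Assume that the proposition holds in all weights less than $k$. By Lemma
\ref{lem4.2} it is enough to prove \eqref{eqn4.2} for $m\le d$ with
$\ell\nmid m$. Every cusp form is $(Q^3-R^2)g$ with $g\in M_{k-12}$, and its
norm is $\|g\|$ by \eqref{eqn3.3}. By Lemma \ref{lem3.2}\,(2) we may therefore
assume that
$$h=(Q^3-R^2)Q^aR^b,\qquad4a+6b=k-12.$$
Fix a generic lattice $L$. By \eqref{eqn3.3} we must show that
$|(\Theta_mh)(L)|\le\rho^{1-m}$.

Put $z=1/V\omega\in1+\rho x^\ell\ZZ[[x^\ell]]$. For an arbitrary polynomial
$H\in\CC[X,Y]$, let $\Lambda(H)$ be the coefficient of $s^m$ in
\begin{equation}\label{eqn4.5}
\sum_{\substack{n\ge1\\ n\equiv m\ (\mathrm{mod}\ \ell)}}\frac{x^n}n
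\sum_{[L':L]=n}H\big(z^2Q(L'),z^3R(L')\big)\ \in\ \CC[[x]]=\CC[[s]].
\end{equation}
Since $x^n\CC[[x^\ell]]=s^n\CC[[s^\ell]]$, the value $\Lambda(H)$ does not
change if the congruence condition on $n$ is dropped. Hence \eqref{eqn3.2} and
\eqref{eqn4.1} show that
\begin{equation}\label{eqn4.6}
\Lambda\big((X^3-Y^2)X^{a'}Y^{b'}\big)
=\big(\Theta_m\{(Q^3-R^2)Q^{a'}R^{b'}\}\big)(L)
\end{equation}
for all $a',b'\ge0$, where $\Theta_m$ is taken in weight $12+4a'+6b'$.

Now take $Q_*$ from Lemma \ref{lem3.3} and put
$$H=(X^3-Y^2)(X-Q_*)^a(Y-R(L))^b.$$
For each $L'$ in \eqref{eqn4.5} we have $|Q(L')|,|R(L')|\le1$. All coefficients
of the series $z^2Q(L')-Q_*$ have absolute value at most $\rho^{-1/3}$, and
those of $z^3R(L')-R(L)$ have absolute value at most $\rho^{-1/2}$. Since
$|n|=1$ and $\ZZ[[x]]=\ZZ[[s]]$, we conclude that
$$|\Lambda(H)|\le\rho^{-a/3-b/2}=\rho^{1-k/12}\le\rho^{1-m}.$$

The difference $H-(X^3-Y^2)X^aY^b$ is a combination of polynomials
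$(X^3-Y^2)X^{a'}Y^{b'}$ with $4a'+6b'<k-12$, with coefficients of absolute
value at most $1$. By \eqref{eqn4.6}, \eqref{eqn3.3} and the induction
hypothesis, $|\Lambda|\le\rho^{1-m}$ on each of these polynomials. Thus
$$|(\Theta_mh)(L)|=\big|\Lambda\big((X^3-Y^2)X^aY^b\big)\big|\le\rho^{1-m},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.4}]
The $c_n$ are the $t$-coefficients of $f$. They are integral combinations of
the Fourier coefficients, hence algebraic integers, and $c_1=1$. Since
$K_f=f(x)f(y)$, Proposition \ref{prop4.1} gives
$\|f\|_\rho\|f\|\le\rho\|f\|$. This says that
$$|c_n|\le\rho^{1-n}=|24|^{n-1}.$$
Every absolute value of $\overline\QQ$ above $2$ or $3$ extends to $\CC$, so
$c_n/24^{n-1}$ is an algebraic integer. Finally,
$$f=24^{d-1}Q^{\alpha-3d}R^\epsilon\Delta^d
\sum_{n=1}^d\frac{c_n}{24^{n-1}}\Big(\frac j{24}\Big)^{d-n}.$$
At a zero of $f$, therefore, $j/24$ is $0$, or $72$, or a root of a monic
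polynomial whose coefficients are algebraic integers.
\end{proof}

\section{Proofs of Theorems \ref{thm1.2} and \ref{thm1.3}}\label{sect5}

By Theorem \ref{thm1.1}, a point is universal exactly when no $f_\nu$ of any
weight vanishes there. It remains to treat the Eisenstein series.

\begin{lem}\label{lem5.1}
If $E_k(\tau)=0$, then $j(\tau)\in[0,1728]$, and $j(\tau)/1728$ is integral
over $\ZZ_{(\ell)}$ for $\ell=2$ and $\ell=3$.
\end{lem}

\begin{proof}
The first assertion is the theorem of Rankin and Swinnerton-Dyer \cite{RS}. For
the second, let $g$ be the multiple of $E_k$ with constant term $1$, and let
$g_0=1,g_1,\dots,g_d\in\QQ$ be its $t$-coefficients. From
$(1+\ell^{k-1})g=Ug+\ell^{k-1}Vg$ and Lemma \ref{lem3.2} we get
$$\|g\|\le\max\{\|g\|_\rho,\ \ell^{1-k/2}\|g\|\}.$$
As $k\ge4$, this forces $\|g\|_{\rho^\ell}\le\|g\|_\rho$. The maximum defining
$\|g\|_\rho$ can then be attained only at $n=0$, so $\|g\|=1$. Hence
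$g_n\in1728^n\ZZ_{(\ell)}$, and we conclude as in the proof of Theorem
\ref{thm1.4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
By Theorem \ref{thm1.4}, none of $f_1,\dots,f_d$ vanishes at $\tau$. So (1)
follows from \eqref{eqn2.2} and Lemma \ref{lem2.1}. Under either hypothesis of
(2), Lemma \ref{lem5.1} shows that also $f_0(\tau)\ne0$.

For the last assertion we use the eigenforms of weight $24$,
$$\Delta Q^3-(156\pm12\sqrt{144169})\Delta^2=\Delta^2(j-24\xi_\pm),\qquad
\xi_\pm=\frac{13\pm\sqrt{144169}}2.$$
The conjugates $\xi_\pm$ have sum $13$ and product $-36000$, so they are
coprime. Hence $24\xi_+/N$ is an algebraic integer only if $N$ divides $24$.
Also $24\xi_+>1728$. At a point with $j(\tau)=24\xi_+$, the conclusions of (1)
and (2) fail for $w=22$ by Theorem \ref{thm1.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
(1) Let $v$ be a real valuation of $\CC$ with $v(2)=1$. By Theorem
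\ref{thm1.2}\,(2), it is enough to show that $v(j(\tau))\ge3$ implies
$v(j(16\tau))<3$. Put $h_n=\Delta(2^{n+1}\tau)/\Delta(2^n\tau)$ and
$z_n=\{\eta(2^{n+2}\tau)/\eta(2^n\tau)\}^8$. The classical modular equations of
levels $2$ and $4$ read
\begin{gather*}
j(2^n\tau)=\frac{(1+256h_n)^3}{h_n},\qquad
j(2^{n+1}\tau)=\frac{(1+16h_n)^3}{h_n^2},\\
h_n=z_n(1+16z_n),\qquad h_{n+1}=\frac{z_n^2}{1+16z_n}.
\end{gather*}
If $v(z_n)>-4$, then $v(h_n)>-4$ and $v(h_{n+1})=2v(h_n)$. If $v(z_n)\le-4$,
then $v(1+16z_n)\ge v(z_n)+4$, and so
$$v(h_{n+1})\le v(z_n)-4\le\min\{-8,\ \tfrac12v(h_n)-6\}.$$
Now $v(j(\tau))\ge3$ forces $v(h_0)\le-3$. We obtain in turn $v(h_1)\le-6$,
$v(h_2)\le-9$ and $v(h_3)\le-21/2$. Thus $v(j(16\tau))=12+v(h_3)\le3/2$.

(2) Let $Z$ be the set of $j$-invariants of non-universal curves. It is a
Galois-stable subset of $\overline\QQ$, since Galois conjugation permutes the
normalized eigenforms. So we may assume that the class contains a curve $E$
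over a number field $F$. There are infinitely many primes $\ell\ge5$ such that
$E$ has good ordinary reduction at some prime $\mathfrak l$ of $\overline\QQ$
above $\ell$ (\cite[Chapter IV]{SE1}, \cite[Chapter 13]{LA}). Fix one, and
denote reduction modulo $\mathfrak l$ by a bar.

The normalized cuspidal eigenforms of all weights have only finitely many
Fourier expansions modulo $\mathfrak l$ \cite{JO}. The same is evident for the
Eisenstein series, scaled to have coprime integer coefficients. Two forms
modulo $\mathfrak l$ with the same expansion differ by a power of the Hasse
invariant \cite{SD}, so they vanish on the same ordinary curves. Hence there is
a finite set $Z_\ell\subset\overline\FF_\ell$ which contains $j(\bar E')$ for
every non-universal $E'$ isogenous to $E$. We enlarge $Z_\ell$ to be stable
under Frobenius.

Suppose first that $E$ has no complex multiplication. Write a non-universal
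$E'$ as $E/C$, with $C$ cyclic of order $n$. Let $C_0$ be the prime-to-$\ell$
part of $C$, of order $m$. An isogeny of $\ell$-power degree between ordinary
curves is composed of Frobenius maps, their duals and isomorphisms. Therefore
$j(\bar E/\overline{\sigma C_0})\in Z_\ell$ for all
$\sigma\in\operatorname{Gal}(\overline\QQ/F)$.

By Serre's theorem \cite{SE2}, this Galois group acts on the torsion of $E$
through a subgroup of finite index $I$ in $GL_2(\hat\ZZ)$. So there are at
least $m/I$ distinct groups $\sigma C_0$, and they remain distinct after
reduction. On the other hand, the homomorphisms from $\bar E$ to a fixed curve
form a lattice of rank at most $2$, on which the degree is a positive definite
quadratic form. So there are only $O(\sqrt m)$ isogenies of degree $m$ from
$\bar E$ to the curves with invariant in $Z_\ell$. It follows that $m$ is
bounded. Using two different primes $\ell$, we see that $n$ is bounded.

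If $E$ has complex multiplication, the conductors of $\operatorname{End}E'$ and
$\operatorname{End}\bar E'$ have the same prime-to-$\ell$ part by Deuring's
theorem \cite[Chapter 13, Theorem 12]{LA}. This part is bounded, as $Z_\ell$ is
finite. Two primes $\ell$ again bound the whole conductor, and each order is
the endomorphism ring of only finitely many curves.
\end{proof}

\section{An application to congruences between eigenforms}\label{sect6}

Theorem \ref{thm1.4} gives a test for congruences in which the number of
coefficients to be compared does not depend on the weights. Congruences are
taken in the ring of all algebraic integers.

\begin{thm}\label{thm6.1}
Let $m\ge1$, and let $f\in S_k$ and $f'\in S_{k'}$ be normalized eigenforms
with $k\equiv k'\pmod{4\cdot24^{m-1}}$. If
$a_f(n)\equiv a_{f'}(n)\pmod{24^m}$ holds for $n\le m$, then it holds for all
$n$.
\end{thm}

\begin{proof}
By Theorem \ref{thm1.4} we have
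$f\equiv Q^\alpha R^\epsilon\sum_{n\le m}c_nt^n\pmod{24^m}$, where $c_n=0$ for
$n>d$, and similarly for $f'$. Since $Q\equiv1\pmod{24}$, the factor
$Q^\alpha R^\epsilon$ is the same modulo $24^m$ for $k$ and $k'$. Given this
factor, the first $m$ Fourier coefficients determine $c_1,\dots,c_m$ modulo
$24^m$.
\end{proof}

For $m=1$ the proof gives $f\equiv\Delta\pmod{24}$ for every $f$, because also
$R\equiv1\pmod{24}$. This recovers Hatada's congruences \cite{HA} modulo $8$
and $3$.

\end{document}
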